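\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{\Large\bfseries The universal coefficient rings of the $U_q(sl(2))$\\
Lagrangian intersection model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

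\begin{abstract}
Anghel associated to each braid a graded intersection $\Gamma_N(u,x,y,d)$ of two
Lagrangians in a symmetric power of the punctured disc. Two of its specialisations,
both with $y=-d$, are the $N^{th}$ coloured Jones and coloured Alexander polynomials of
the closure. For every colour $N$, we find all specialisations of $\Gamma_N(u,x,-d,d)$
to torsion-free rings which are link invariants, and all those which are knot
invariants. The two universal rings are given by three and two explicit relations
respectively. The ring for links has nilpotents exactly when $N$ is composite. We also
identify the universal invariants, which answers a question of Anghel and Murakami
about composite colours.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum group $U_q(sl(2))$ produces two families of link invariants indexed by a
colour $N\geq 2$. These are the coloured Jones polynomials $J_N(L,q)$ and, at the root
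of unity $\xi_N=\exp(\pi i/N)$, the coloured Alexander polynomials $\Phi_N(L,\lambda)$
of \cite{ADO}. We normalise both to be $1$ on the unknot. Continuing the homological
approach of Lawrence \cite{Law} and Bigelow \cite{Big}, Anghel \cite{A1} obtained both
families from one pair of Lagrangians in a symmetric power of the punctured disc. For a
braid $\beta\in B_n$, the graded count of their intersection points is a polynomial
$\Gamma_N(\beta)\in\Z[u^{\pm1},x^{\pm1},y^{\pm1},d^{\pm1}]$. Her main theorem states
that, for $L=\hat\beta$,
\begin{equation}\label{eq:source}
\begin{aligned}
J_N(L,q)&=\Gamma_N(\beta)\big(q^{N-1},\,q^{2(N-1)},\,-q^{-2},\,q^{-2}\big),\\
\Phi_N(L,\lambda)&=\Gamma_N(\beta)\big(\xi_N^{(1-N)\lambda},\,\xi_N^{2\lambda},\,
-\xi_N^{-2},\,\xi_N^{-2}\big).
\end{aligned}
\end{equation}

The polynomial $\Gamma_N(\beta)$ itself depends on the braid. In \cite{A3}, Anghel
asked for the largest quotient ring in which the model gives link invariants. She
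treated $N=2$ with $y=-d$, and found the relation $(d+1)(dx-1)=0$. For higher colours,
her models on ovals \cite{A4,A5} give invariants in rings built to recover prescribed
sets of coloured Jones and Alexander polynomials (see also \cite{W}). Anghel and
Murakami \cite{AM} determined, over $\Q$, the largest quotient over which the first $N$
basis vectors of the Verma module carry a braid group action, and studied the resulting
knot invariant.

In this paper we answer the question from \cite{A3} for every colour, over torsion-free
rings. Our only requirement on a specialisation is that the result should depend only
on the closure of the braid.

\subsection{Main result}
Throughout, we put $t=x^{-1}$ and $p=d^{-1}$, we write $\varphi_r$ for the $r^{th}$
cyclotomic polynomial in $p$, and
\[
[k]_a=1+a+\dots+a^{k-1},\qquad P=\prod_{j=0}^{N-1}(1-tp^j),\qquad \tau=tp^{N-1}.
\]
Let $N\geq2$, let $R$ be a commutative ring whose additive group is torsion-free, and
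let $u,x,d\in R^\times$.

\begin{thm}[Universal ring for links]\label{T:links}
The element $\Gamma_N(\beta)(u,x,-d,d)\in R$ is an invariant of the oriented link
$\hat\beta$ if and only if
\begin{equation}\label{eq:links}
u^2=x(1-P),\qquad (1-\tau)[N]_p=0,\qquad
(1-\tau)\sum_{\substack{r\mid N\\ 1<r<N}}\frac{[N]_p}{\varphi_r}\,[r]_\tau^2=0.
\end{equation}
\end{thm}

\begin{thm}[Universal ring for knots]\label{T:knots}
On braids which close to knots, the element $\Gamma_N(\beta)(u,x,-d,d)\in R$ is an
invariant of the oriented knot $\hat\beta$ if and only if
\begin{equation}\label{eq:knots}
u^2=x(1-P),\qquad \varphi_N\cdot P=0.
\end{equation}
\end{thm}

Let $\mathbb L_N$ and $\mathbb K_N$ be the quotients of
$\Q[u^{\pm1},x^{\pm1},d^{\pm1}]$ by \eqref{eq:links} and \eqref{eq:knots}.

\begin{thm}[Content of the universal invariants]\label{T:values}
\leavevmode
\begin{enumerate}
\item Two knots have the same invariant in $\mathbb K_N$ if and only if they have the
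same polynomials $J_2,\dots,J_N$ and $\Phi_N$.
\item Two links with the same number of components have the same invariant in
$\mathbb L_N$ if and only if they have the same $J_N$, the same $\Phi_N$ and, for each
divisor $r$ of $N$ with $1<r<N$, the same values of $\Phi_r$ and
$\partial_\lambda\Phi_r$ at $\lambda=0,\dots,r-2$.
\end{enumerate}
\end{thm}

\subsection{Comparison with the earlier quotient rings}
For $N=2$, Theorem \ref{T:links} gives the relation of \cite{A3}. In general, the ideal
computed in \cite[Section 3]{AM} is the radical of the ideal generated by the last two
relations in \eqref{eq:links}. Thus $\Gamma_N$ can be an invariant even when the
truncated Verma module carries no braid action. This happens for knots at every colour,
and for links exactly at the composite colours.

Anghel and Murakami asked whether, for composite $N$, their ring sees more than the
coloured Jones and Alexander polynomials at the levels dividing $N$. Theorem
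\ref{T:values} shows that it does not, and that neither does the larger ring
$\mathbb L_N$.

The sufficiency of \eqref{eq:knots} is essentially known: the corresponding statement
for the model on ovals is \cite[Theorem 1.3]{A4}. The new part of Theorem
\ref{T:knots} is the necessity, where isolated and infinitesimal solutions have to be
excluded. The main tool is Proposition \ref{P:insert}. It shows that invariance allows
us to repeat the truncation of the Verma module at any height in the braid.

\subsection{Role of the two hypotheses}
We do not determine the universal rings over $\Z$. Proposition \ref{P:torsion} shows
that Theorem \ref{T:knots} is false for rings with torsion whenever $N$ is not a power
of $2$.

The relation $y=-d$ is the one used in \eqref{eq:source} and in \cite{A3}. Proposition
\ref{P:y} shows that, over a field, it is forced by link invariance outside an explicit
finite set of parameters. We do not classify the solutions in that finite set.

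\subsection*{Structure of the paper}
Section \ref{S:state} contains the algebraic form of $\Gamma_N$ and its behaviour under
stabilisation. Section \ref{S:trunc} develops the tool mentioned above. We prove
Theorem \ref{T:knots} in Section \ref{S:knots}, and deduce Theorems \ref{T:links} and
\ref{T:values} in Section \ref{S:links}. Section \ref{S:hyp} discusses the two
hypotheses, and Section \ref{S:ex} gives two examples.

\section{State sum model}\label{S:state}

We write $(a)_k=\prod_{j=0}^{k-1}(1-ap^j)$ and $\qb ij=(p)_i/\big((p)_j(p)_{i-j}\big)$,
which is zero unless $0\leq j\leq i$. So $P=(t)_N$. A bar over a polynomial denotes the
substitution $(t,p)\mapsto(t^{-1},p^{-1})$. For $\beta\in B_n$, we denote by $w$ its
writhe and by $l$ the number of components of $\hat\beta$.

\subsection{Algebraic form of the graded intersection}
Let $V$ be the free $\Z[t^{\pm1},p^{\pm1}]$-module with basis $v_0,v_1,\dots$. We call
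the indices \emph{labels}, and the sum of the labels of a tensor its \emph{weight}. The
group $B_n$ acts on $V^{\otimes n}$, preserving the weight, by
\begin{equation}\label{eq:R}
\begin{gathered}
\sigma(v_a\otimes v_b)=\sum_{k=0}^b S(a,b,k)\,v_{b-k}\otimes v_{a+k},\qquad
\sigma^{-1}(v_b\otimes v_a)=\sum_{k=0}^b \overline{S(a,b,k)}\,v_{a+k}\otimes v_{b-k},\\
S(a,b,k)=\qb bk\,(tp^a)_k\,(tp^a)^{b-k}.
\end{gathered}
\end{equation}
At each crossing, one strand is a \emph{donor}, whose label cannot increase. The other
is a \emph{receiver}, whose label cannot decrease.

This is the Verma module representation of \cite{JK}, with $s^2=x$, $q^2=p$ and the
tensor factors in the opposite order, after multiplying
$v_{i_1}\otimes\dots\otimes v_{i_n}$ by
$x^{-\frac12\sum_k k i_k}\,p^{\sum_{j<k}i_ji_k}\prod_k(p)_{i_k}$. The rescaling does
not change diagonal coefficients. Such probabilistic normalisations are well known,
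see for example \cite{Bow}.

\begin{thm}[State sum formula \cite{A1,A2,Mar}]\label{T:sum}
For $\beta\in B_n$,
\[
\Gamma_N(\beta)=u^{-w-n+1}\sum_{\mathbf i\in\{0,\dots,N-1\}^{n-1}}
(-y)^{-(i_1+\dots+i_{n-1})}\,\langle 0,\mathbf i\,|\,\beta\,|\,0,\mathbf i\rangle .
\]
\end{thm}

Indeed, \cite[Section 5]{A1} writes $\Gamma_N$ as this weighted sum of diagonal
coefficients in the multi-arc basis of the Lawrence representation, and \cite{Mar}
identifies that basis with the tensor basis of the Verma modules. As a check on
conventions, \eqref{eq:R} gives $\langle0,1|\sigma^3|0,1\rangle=1-t+t^2-t^3$, in
agreement with the trefoil computation in \cite[Section 7]{A1}.

Let $V_N=\langle v_0,\dots,v_{N-1}\rangle$, and let $\Pi$ be the projection of
$V^{\otimes n}$ onto $V_N^{\otimes n}$. For an endomorphism $X$ of $V^{\otimes n}$ or
of $V_N^{\otimes n}$, we define
\[
\langle\mathbf a'|\ptr X|\mathbf a\rangle=\sum_{b=0}^{N-1}p^b\langle \mathbf a',b|X|\mathbf a,b\rangle,
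\qquad W_N(X)=\langle0|\ptr^{n-1}X|0\rangle .
\]
Then $\Gamma_N(\beta)(u,x,-d,d)=u^{-w-n+1}W_N(\beta)$.

\subsection{The two ideals}
In $B_2$ we have $W_N(\sigma_1^{-1})=1$ and
\[
f:=W_N(\sigma_1)=\sum_{b<N}p^b(t)_b=t^{-1}(1-P).
\]
Both braids close to the unknot. So invariance forces $u^2=f$, which is the first
relation in \eqref{eq:links} and \eqref{eq:knots}. Under this relation,
\[
\Gamma_N(\beta)(u,x,-d,d)=u^{1-l}G_N(\beta),\qquad
G_N(\beta):=f^{-(w+n-l)/2}\,W_N(\beta)\in\A:=\C[t^{\pm1},p^{\pm1},f^{-1}].
\]

\begin{defn}[Markov ideals]
Let $\fl\subseteq\A$ be the ideal generated by all $G_N(\beta)-G_N(\beta')$ where
$\hat\beta$ and $\hat\beta'$ are isotopic links. Let $\fk\subseteq\fl$ be the ideal
generated by those differences for which the closures are knots.
\end{defn}

A torsion-free ring $R$ embeds in $R\otimes_\Z\C$. So, to prove Theorems
\ref{T:links} and \ref{T:knots}, it is enough to show that $\fl$ and $\fk$ are generated
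by the remaining relations in \eqref{eq:links} and \eqref{eq:knots}.

\begin{lem}\label{L:upper}
We have $\fl\subseteq\big((1-\tau)\varphi_N\big)$ and $\fk\subseteq(P\varphi_N)$.
\end{lem}
\begin{proof}
The first inclusion follows from \eqref{eq:source}, because the generators of $\fl$
have rational coefficients. Now let $t=p^{1-M}$ with $1\leq M\leq N$. Then
$S(a,b,k)=0$ when $a<M\leq a+k$. If we follow a knot from the label $0$ on its first
strand, we visit every edge, so all labels in a contributing state are less than $M$.
Therefore $G_N=G_M$ on this curve, and this is $J_M$, with $J_1=1$. Hence $\fk$ vanishes
on every component of the square-free polynomial $P\varphi_N$.
\end{proof}

We define the ideals $\fl'$ and $\fk'$ by
\[
\fl=(1-\tau)\,\fl',\qquad \fk=P\varphi_N\,\fk'.
\]

\begin{rmk}[Recurrent sequences]\label{R:rec}
Over a commutative ring, call a sequence indexed by $k\in\Z$ \emph{recurrent} if it is a
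matrix coefficient of the $k^{th}$ power of an automorphism of a free module of finite
rank. By Cayley--Hamilton, two recurrent sequences which agree for $k\geq1$ agree for all
$k\in\Z$. We will also use that the complex sequences $(k^i\theta^k)_{k\geq0}$, for
$i\geq0$ and $\theta\in\C^\times$, are linearly independent.
\end{rmk}

\subsection{Stabilisation matrices}
For $i,j\geq0$, let
\[
\theta_j=t^jp^{j(j-1)},\qquad F(j,i)=\qb ij\,\theta_j\,(tp^j)_{i-j},
\]
with $F(j,i)=0$ for $j>i$. For $0\leq a,b<N$, put
$A_\pm(a,b)=p^b\langle a,b|\sigma^{\pm1}|a,b\rangle$. By \eqref{eq:R},
\[
A_+(a,b)=p^{a+b}F(a,b),\qquad A_-(a,b)=\overline{F(b,a)}.
\]
These matrices are upper and lower triangular respectively, and invertible. If we
identify diagonal endomorphisms of $V_N$ with vectors $v$, then
$\ptr\big(\sigma^{\pm1}(1\otimes v)\big)=A_\pm v$ on $V_N$. Let $\one_i$ be the
indicator vector of the labels less than $i$, and let $\one=\one_N$.

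Up to a change of variables, $F$ is the transition matrix of Fulman's Markov chain
\cite{Ful}, whose diagonalisation is a case of Bailey's lemma. We include the short
proof.

\begin{lem}\label{L:F}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\sum_jF(j,i)=1$, and $tA_+\one_i=\sum_jF(j,i)\one_j$ for $i\leq N$.
\item[(b)] The row vector $\lambda_j(i)=\qb ij(t)_i/(tp^{2j})_{i-j}$ satisfies
$\lambda_jF=\theta_j\lambda_j$.
\item[(c)] We have $F^k(0,i)=(t)_i\,h_k(i)$, where $h_k(i)\in\Z[t^{\pm1},p^{\pm1}]$ is
recurrent in $k$ and
\begin{equation}\label{eq:bailey}
h_k(i)=\sum_{j=0}^ic_j(i)\,\theta_j^k,\qquad
c_j(i)=(-1)^jp^{\binom j2}\qb ij\prod_{\substack{0\leq j'\leq i\\ j'\neq j}}
\frac1{1-tp^{j+j'-1}}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
The two $p$-Pascal rules give
\[
F(j,i+1)-F(j,i)=tp^{i+j-1}F(j-1,i)-tp^{i+j}F(j,i).
\]
Summing over all $j$, and then over $j>a$, proves (a) by induction on $i$. Since
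$\theta_{j+k}=\theta_j(tp^{2j})^kp^{k(k-1)}$, part (b) is the first identity of (a) with
$t$ replaced by $tp^{2j}$.

For (c), note that $h_k(i)$ is the $(0,i)$ entry of the $k^{th}$ power of the
invertible triangular matrix $\big(\qb ij\theta_j\big)_{j,i}$. As a function of $i$,
the vector $(t)_ic_j(i)$ is a multiple of $\lambda_j$. So it suffices to check
\eqref{eq:bailey} for $k=0$ and $i>0$. Put $z_j=p^{-j}+tp^{j-1}$. Then
$z_j-z_{j'}=p^{-j}(1-p^{j-j'})(1-tp^{j+j'-1})$, so $c_j(i)$ equals
$\prod_{j'\neq j}(z_j-z_{j'})^{-1}$ times a factor independent of $j$. These products
sum to zero.
\end{proof}

In particular, the vector $g=A_+\one$ satisfies
\begin{equation}\label{eq:g}
g_0=f,\qquad g_{b-1}-g_b=t^{-1}F(b,N)\quad(0<b<N).
\end{equation}
The braid $\sigma_1\cdots\sigma_k$ closes to the unknot, and
$W_N(\sigma_1\cdots\sigma_k)=(A_+^k\one)_0=t^{-k}\big(1-Ph_k(N)\big)$. Comparing this
with $f^k$, we obtain
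\begin{equation}\label{eq:rho}
\rho_k/\varphi_N\in\fk'\quad(k\geq0),\qquad\text{where}\quad
\rho_k:=h_k(N)-\frac{1-(1-P)^k}{P}.
\end{equation}

\subsection{Roots of unity}
The next factorisation is due to Martel and Willetts \cite{MW}. Let $p\in\C$ have finite
order $r$ and put $T=t^r$. Write each label as $i=ri'+i''$ with $0\leq i''<r$, and write
$N=rm+s$ with $0\leq s<r$.

\begin{lem}\label{L:frob}
For $k\geq0$ we have
\begin{equation}\label{eq:frob}
F^k(j,i)=\binom{i'}{j'}T^{kj'}(1-T^k)^{i'-j'}F^k(j'',i''),\qquad
h_k(N)=[k]_T^m\,h_k(s).
\end{equation}
If $s=0$, then $G_N(\beta)(t,p)=G_r(\beta)(t,p)\cdot G_m(\beta)(T,1)$.
\end{lem}
\begin{proof}
The $p$-Lucas theorem says that $\qb ij=\binom{i'}{j'}\qb{i''}{j''}$. This gives the
first formula for $k=1$. The first factor is the matrix of the substitution
$Y\mapsto1-T+TY$, whose $k^{th}$ iterate replaces $T$ by $T^k$. This proves
\eqref{eq:frob}.

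In the same way, $S(a,b,k)=S(a',b',k')(T,1)\cdot S(a'',b'',k'')$, which is zero unless
$k''\leq b''$. So the sum of the quotients $i'$ over all strands never decreases at a
crossing, and it increases when $a''+k''\geq r$. In a diagonal coefficient it must
therefore be constant, and such a coefficient is the product of those for $\mathbf i'$
and $\mathbf i''$. For $s=0$ this gives $W_N=W_r\cdot W_m(T,1)$. The same identity
applies to $f=W_N(\sigma_1)$.
\end{proof}

\section{Moving the truncation inside the braid}\label{S:trunc}

In the first two results of this section, we work over an $\A$-algebra $R$ in which
$\fk$ vanishes.

\begin{prop}[Insertion of projectors]\label{P:insert}
If $\beta=\alpha_0\alpha_1\cdots\alpha_k\in B_n$ closes to a knot, then
\[
W_N(\alpha_0\,\Pi\,\alpha_1\,\Pi\cdots\Pi\,\alpha_k)=W_N(\beta)\quad\text{in }R.
\]
\end{prop}
\begin{proof}
Let $c\in B_{2n}$ be the positive crossing of two bands of $n$ parallel strands. For a
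weight-preserving endomorphism $Y$ of $V^{\otimes n}$, put
\[
\mathcal C(Y)=\ptr^n\big((1\otimes Y)\,c\big).
\]
The traced labels are less than $N$, so $\mathcal C(Y)=\mathcal C(\Pi Y)$. The output of
$\mathcal C(Y)$ lies on the donors of $c$, which start from the traced labels. So
$\mathcal C(Y)=\Pi\,\mathcal C(Y)$.

Thus $\mathcal C$ acts on the module $\mathcal E$ of weight-preserving $Y$ with
$Y=\Pi Y$, which is free of finite rank. The weight $\nu$ part of $\mathcal C(Y)$ is
$t^{n\nu}p^{\nu^2+\nu}$ times the weight $\nu$ part of $Y$, plus terms depending on the
parts of $Y$ of higher weight. The first term comes from the states in which no label
changes in $c$. Hence $\mathcal C$ is an automorphism of $\mathcal E$.

Suppose that $Y=\ptr^m(\gamma)$ with $\gamma\in B_{n+m}$. Then
$\mathcal C(\Pi Y)=\ptr^{n+m}\big((1\otimes\gamma)c\big)$ is again a partial trace of a
braid. The corresponding partial closure is that of $\gamma$, placed on a positive curl
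of the band. Straightening the curl adds one full twist $\mathsf T\in B_n$. It follows
that, for $j_1,\dots,j_k\geq1$ with sum $J$, the element
\[
s(j_1,\dots,j_k)=W_N\Big(\alpha_0\,\mathcal C^{j_1}\big(\Pi\alpha_1\,
\mathcal C^{j_2}(\cdots\mathcal C^{j_k}(\Pi\alpha_k)\cdots)\big)\Big)
\]
is the value of $W_N$ on a braid with $n+nJ$ strands and writhe $w+n^2J$, which closes
to the same knot as $\beta\,\mathsf T^J$. Since $\fk$ vanishes in $R$,
\[
s(j_1,\dots,j_k)=f^{nJ}\,W_N(\beta\,\mathsf T^J).
\]
Both sides are recurrent in each $j_i$. By Remark \ref{R:rec}, applied to one variable
at a time, the equality also holds for $j_1=\dots=j_k=0$.
\end{proof}

For a braid word $\mathsf w$ on $n$ strands, let $[\mathsf w]$ be the endomorphism of
$V_N^{\otimes n}$ obtained by replacing each letter $\sigma_i^{\pm1}$ by
$\Pi\sigma_i^{\pm1}\Pi$. These operators need not satisfy the braid relations. The
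endomorphism $v(\mathsf w)=\ptr^{n-1}[\mathsf w]$ is diagonal, and we regard it as a
vector in $R^N$. Let $\mathcal D\subseteq R^N$ be the span of the vectors
$v(\mathsf w)$, over all words which close to knots.

\begin{prop}[The algebra of diagonal operators]\label{P:alg}
The module $\mathcal D$ contains $\one$, is stable under $A_\pm$, and is closed under
coordinatewise multiplication. Every $v\in\mathcal D$ satisfies $(A_+v)_0=fv_0$.
\end{prop}
\begin{proof}
The empty word on one strand gives $\one$. Let $\mathsf w^+$ be $\mathsf w$ shifted one
strand to the right. Then $A_\pm v(\mathsf w)=v(\sigma_1^{\pm1}\mathsf w^+)$, and
$\sigma_1^{\pm1}\mathsf w^+$ has the same closure as $\mathsf w$. By Proposition
\ref{P:insert},
\[
\big(A_+v(\mathsf w)\big)_0=W_N(\sigma_1\mathsf w^+)=fW_N(\mathsf w)=f\,v(\mathsf w)_0.
\]

For products we use the algebraic form of Vogel's move \cite{Vog}. For any endomorphism
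$X$ of $V_N^{\otimes m}$,
\begin{equation}\label{eq:vogel}
\ptr\big([\sigma_m^{-1}](X\otimes1)[\sigma_m]\big)=\ptr(X)\otimes1 .
\end{equation}
This identity is standard for quantum traces, and we check that it survives truncation.
By linearity, we may take $m=1$ and $X=|i+e\rangle\langle i|$. Both sides are zero if
$e<0$. For $e\geq0$, the left side sends $v_a$ to a multiple of $v_{a+e}$, which is zero
if $a+e\geq N$. Otherwise no intermediate label reaches $N$, and the multiple is
\begin{multline*}
\sum_{k=0}^e p^{i+e-k}\,S(a,i+e-k,e-k)\,\overline{S(a+e-k,i+e,k)}\\
=p^{(i+e)(1-e)}(tp^a)^{-e}(tp^a)_e\qb{i+e}{e}\sum_{k=0}^e(-1)^kp^{\binom k2}\qb ek .
\end{multline*}
This equals $p^i$ for $e=0$ and vanishes for $e>0$, which proves \eqref{eq:vogel}.

Suppose that $Y=\ptr^{m-k}[\mathsf u]$ for a word $\mathsf u$ on $m$ strands, and put
$\gamma=\sigma_m\cdots\sigma_{k+1}$. Repeated use of \eqref{eq:vogel} gives
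$Y\otimes1=\ptr^{m-k}[\gamma^{-1}\mathsf u\gamma]$. The permutation of the new word is
that of $\mathsf u$, with a fixed point inserted in position $k+1$.

Now let $\mathsf w$ and $\mathsf w'$ be words on $n$ and $n'$ strands which close to
knots. Applying this construction $n-1$ times to $\mathsf w'$, we get a word
$\mathsf w''$ on $n+n'-1$ strands with
$\ptr^{n'-1}[\mathsf w'']=v(\mathsf w')\otimes1^{\otimes(n-1)}$. Hence
$v(\mathsf w\mathsf w'')=v(\mathsf w)v(\mathsf w')$. The permutations of $\mathsf w$ and
$\mathsf w''$ are cycles on $\{1,\dots,n\}$ and $\{1,n+1,\dots,n+n'-1\}$. They share
exactly one point, so $\mathsf w\mathsf w''$ closes to a knot.
\end{proof}

From now on, a \emph{point} is a pair $(t,p)\in(\C^\times)^2$ at which $f\neq0$, that
is, a maximal ideal of $\A$.

\begin{lem}[Isolation of the top label]\label{L:top}
Let $0\leq b_0\leq N-1$. Suppose that, at a point $\mathfrak n$:
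\begin{enumerate}
\item[(i)] $F(b,b+1)\,F(b+1,N)\neq0$ for $b_0\leq b\leq N-2$;
\item[(ii)] some linear combination of the vectors $A_+^k\one$, $k\geq0$, is non-zero
and vanishes in all coordinates $b<b_0$.
\end{enumerate}
Then $\mathfrak n$ is not a zero of $\fk'$.
\end{lem}
\begin{proof}
Suppose that it is. Take the local ring $R=\A_{\mathfrak n}/\fk\A_{\mathfrak n}$, and
let $\mathcal D_0\subseteq\C^N$ be the image of $\mathcal D$ modulo $\mathfrak n$. Choose
a non-zero $v\in\mathcal D_0$ for which the index $b$ of the first non-zero coordinate
is as large as possible. By (ii), $b\geq b_0$.

Assume that $b\leq N-2$, and put $v'=(g-g_{b+1}\one)v\in\mathcal D_0$. Then
$v'_{b+1}=0$, and $v'_b\neq0$ by \eqref{eq:g} and (i). The vector $A_-v'-A_-(b,b)v'$
vanishes in the coordinates $0,\dots,b$. Its next coordinate is
$\overline{F(b,b+1)}\,v'_b$, which is non-zero because $\overline{F(b,b+1)}$ is a unit
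multiple of $F(b,b+1)$. This contradicts the choice of $v$. So $b=N-1$.

Lift $v$ to $\tilde v\in\mathcal D$. Then $\prod_{a<N-1}(\tilde v-\tilde v_a\one)$ is a
unit multiple of the last basis vector of $R^N$. So this basis vector lies in
$\mathcal D$, and Proposition \ref{P:alg} gives $A_+(0,N-1)=p^{N-1}(t)_{N-1}=0$ in $R$.
This means that
\[
(t)_{N-1}\in(t)_{N-1}(1-\tau)\varphi_N\,\fk'\A_{\mathfrak n},
\]
which is impossible when $\fk'\subseteq\mathfrak n$.
\end{proof}

\section{The universal ring for knots}\label{S:knots}

In this section we prove Theorem \ref{T:knots}. By Lemma \ref{L:upper} and the
Nullstellensatz, we must show that $\fk'$ has no zeros. For $N=2$ this is immediate,
since $\rho_2/\varphi_2=t^2p$. So let $N\geq3$, and suppose that $(t,p)$ is a zero of
$\fk'$. By \eqref{eq:rho}, every $\rho_k/\varphi_N$ vanishes there.

Let $r\leq\infty$ be the order of $p$. When $r$ is finite, we use the notation $T,m,s$
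of Lemma \ref{L:frob}. We write $c_j$ for $c_j(N)$. The four steps below cover all
cases, and each one ends in a contradiction.

\subsection*{Step 1. The case $r>N$, $\tau\neq1$}
Let $b_0\geq0$ be minimal such that $(tp^{b_0})_{N-b_0}\neq0$. Since $\tau\neq1$, we have
$b_0\leq N-1$. No $p$-binomial coefficient $\qb ij$ with $0\leq j\leq i\leq N$ vanishes,
so condition (i) of Lemma \ref{L:top} holds. For (ii), we take $\one$ if $b_0=0$, and
otherwise $g-f\one$, using \eqref{eq:g}. The lemma gives a contradiction.

\subsection*{Step 2. The case $r<N$}
Here $m\geq1$ and $m+s\geq2$.

Suppose first that $T=1$. Then $P=0$, and $\rho_k=0$ reads $k^mh_k(s)=k$. Since $h_2(s)$
is an algebraic integer, we get $m=1$, and so $s>0$. Then $h_k(s)=1$ for all $k\geq1$,
and Remark \ref{R:rec} gives $h_0(s)=1$. But $h_0(s)=0$.

Suppose now that $T\neq1$, so that $P\neq0$. With $\omega=1-P$, the equation $\rho_k=0$
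becomes
\begin{equation}\label{eq:omega}
P\sum_jc_j\theta_j^k=(1-T^k)^m\,F^k(0,s)=1-\omega^k\qquad(k\geq0).
\end{equation}
If $T$ has infinite order, the $\theta_j$ are distinct. By the $p$-Lucas theorem,
$(m+1)(s+1)\geq3$ of the $c_j$ are non-zero. This contradicts \eqref{eq:omega}.

So $T$ has finite order $e\geq2$, and \eqref{eq:omega} gives $\omega^e=1$. By Lemmas
\ref{L:F}(a) and \ref{L:frob},
\[
t^eA_+^e\one-\one=\sum_{j=0}^sF^e(j,s)\,\one_{rm+j}-\one_{rm+s}.
\]
This vector vanishes in the coordinates $b<rm$, because the columns of $F^e$ sum to $1$.
If it were non-zero, we would have $s>0$, and Lemma \ref{L:top} would apply with
$b_0=rm$. Indeed, condition (i) follows from \eqref{eq:frob}, since $s<r$ and $T\neq1$.
Hence $F^e(j,s)=\delta_{j,s}$.

We evaluate $\lambda_jF^e=\theta_j^e\lambda_j$ at the index $s$. Since
$\lambda_j(s)\neq0$, we get $\theta_j^e=1$ for $j\leq s$. If $s\geq1$, this gives
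$t^e=1$, so $t$ has order $e$ and $\gcd(e,r)=1$. If $s\geq2$, it also gives $p^{2e}=1$,
so $r\leq2$, contrary to $s<r$. Thus $s\leq1$, and \eqref{eq:omega} reads
\[
(1-T^k)^m(1-t^k)^s=1-\omega^k.
\]
Take $k=e/\ell$ for a prime $\ell\mid e$, and take norms from the $\ell^{th}$ cyclotomic
field to $\Q$. The left side has norm $\ell^{m+s}$, and the right side has norm $0$ or
$\ell$. This contradicts $m+s\geq2$.

\subsection*{Step 3. The case $r\geq N$, $\tau=1$}
On the curve $\tau=1$ we have $\rho_k=h_k(N)-k$. We compute the limit of
\eqref{eq:bailey} on this curve, with $p$ generic. Put $\tau=\exp(\eta)$ and
$\vartheta_j=p^{j(j-N)}=\vartheta_{N-j}$, so that $\theta_j=\exp(j\eta)\vartheta_j$. For
$j\neq N/2$, the factor $j'=N-j$ gives $c_j=-b_j/\eta+O(1)$, where
\begin{equation}\label{eq:b}
b_j=-b_{N-j}=\frac{(-1)^Np^{\binom{N+1}2}}{(p)_N}\;p^{j(j-N)}\qb Nj^2\,
\big(p^{-j}-p^{j-N}\big).
\end{equation}
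So, as $\eta\to0$, the terms $j$ and $N-j$ together tend to
$\big(a_j+(N-2j)b_jk\big)\vartheta_j^k$, for some $a_j\in\Q(p)$.

Let $0<j<N$. Then $\varphi_N$ divides $\qb Nj$. The factors $1-p^{j+j'-N}$ with
$j'\neq N-j$ do not vanish at our point, because $0<|j+j'-N|<N\leq r$. Hence
$a_j/\varphi_N$ and $b_j/\varphi_N$ are regular there, and so is $c_{N/2}/\varphi_N$ for
even $N$. The remaining part of $\rho_k/\varphi_N$ is a polynomial of degree at most one
in $k$, which must then be regular as well.

At our point $\vartheta_1=p^{1-N}\neq1$. So the coefficient of $k\vartheta_1^k$ in
$\rho_k/\varphi_N$ is
\[
\sum_{0<j<N/2,\ \ \vartheta_j=\vartheta_1}(N-2j)\,b_j/\varphi_N ,
\]
and it has to vanish. The sum contains the term $j=1$. By \eqref{eq:b}, each term is
non-zero, since $(p)_N/\varphi_N$ and $\qb Nj/\varphi_N$ do not vanish when $r\geq N$.

If $r=\infty$, there is only one term. If $r$ is finite, we may assume that
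$p=\exp(2\pi i/r)$, because $\fk'$ is generated by elements with rational coefficients.
The polynomial $\qb Nj/\varphi_N$ is palindromic of degree $j(N-j)-\deg\varphi_N$. So, up
to a factor independent of $j$, the term indexed by $j$ is
\[
(N-2j)\,\Big|\qb Nj\Big/\varphi_N\Big|^2\sin\frac{\pi(N-2j)}r>0 .
\]
In both cases the sum is non-zero, a contradiction.

\subsection*{Step 4. The case $r=N$, $\tau\neq1$}
Now $\varphi_N$ vanishes at our point, so each $\rho_k$ vanishes there to second order.

Suppose first that $T\neq1$. Then all $c_j$ are regular, and those with $0<j<N$ have a
simple zero in $p$. At the point we have $\theta_N=1-P=T$, and $\rho_k=0$ gives
$c_N=-1/P$. Differentiating, we obtain
\[
0=p\,\partial_p\rho_k=\sum_{0<j<N}(p\,\partial_pc_j)\,\theta_j^k+a+(a'+\gamma k)T^k,
\]
where $a,a'$ do not depend on $k$ and
\[
T\gamma=\sum_{j=0}^{N-1}j\,\frac{tp^j}{1-tp^j}-N(N-1)\frac T{1-T}.
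\]
If $|t|\neq1$, the numbers $\theta_0,\dots,\theta_N$ have distinct moduli, so the term
$\theta_1^k$ cannot cancel. If $|t|=1$, each of the fractions above has real part
$-1/2$. Then $\operatorname{Re}(T\gamma)=N(N-1)/4$, so the term $kT^k$ cannot cancel.

Suppose finally that $T=1$. The point is $(\xi^{-\mu},\xi)$, where $\xi$ has order $N$
and $0\leq\mu\leq N-2$. We move along the curve $p=\xi\exp(\eta)$, $t=p^{-\mu}$, on which
$\rho_k=h_k(N)-k$ and $\theta_j=p^{j(j-\mu-1)}$. As in Step 3, for $j\leq\mu+1$ the
poles of the terms $j$ and $\mu+1-j$ along this curve cancel, because $h_k(N)$ is a
Laurent polynomial. Together these terms give $(a_j+a_j'k)\theta_j^k$. From
\eqref{eq:bailey} we read off the following.
\begin{itemize}
\item The pair $\{0,\mu+1\}$ has $\theta_j=1$ identically, so it contributes a
polynomial of degree at most one in $k$.
\item For $0<j\leq\mu$, no other denominator of $c_j$ vanishes at the point, while
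$\qb Nj=O(\eta)$. So $a_j$ and $a'_j$ are $O(\eta)$.
\item For $\mu+1<j<N$, at most one denominator vanishes at the point, namely $1-p^N$.
It is compensated by $\qb Nj$, so $c_j=O(1)$.
\item The coefficient $c_N$ has a simple pole at $\eta=0$, and
$\theta_N^k=\exp\big(N(N-1-\mu)k\eta\big)$.
\end{itemize}
So the coefficient of $\eta$ in $\rho_k$ is a non-zero multiple of $k^2$, plus a
combination of sequences of the form $\theta^k$ and $k\theta^k$. It cannot vanish for
all $k$.

This proves that $\fk=(P\varphi_N)$, and with it Theorem \ref{T:knots}. \qed

\section{The universal ring for links}\label{S:links}

We prove Theorem \ref{T:links} in three steps, and then deduce Theorem \ref{T:values}.

\subsection*{Step 1. The two-component unlink}
For $k\geq0$, the braid $\sigma_2\cdots\sigma_{k+1}\in B_{k+2}$ closes to the
two-component unlink. So
\[
\sum_{b<N}p^b(A_+^k\one)_b\equiv f^k[N]_p\pmod{\fl}.
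\]
By Remark \ref{R:rec}, this also holds for $k=-1$. Lemma \ref{L:F}(a) gives the
identity of row vectors
\begin{equation}\label{eq:left}
(p^{-a})_a\,A_+=(p^b)_b .
\end{equation}
Hence $f[N]_{p^{-1}}\equiv[N]_p$, that is, $(1-P-\tau)[N]_p\in\fl$. By Section
\ref{S:knots}, $P[N]_p\in\fk\subseteq\fl$. We conclude that $[N]_p\in\fl'$.

The ideal $\fl'$ is therefore determined by its images $\fl'_\zeta$ under the
specialisations $p=\zeta$, where $\zeta^N=1$ and $\zeta\neq1$. If $\zeta$ has order $N$,
then $\fl'_\zeta=0$ by Lemma \ref{L:upper}. In the next two steps, $p=\zeta$ has order
$r$ with $1<r<N$. We have $N=rm$ with $m\geq2$, and
\[
\tau=t/p,\qquad 1-T=(1-\tau)[r]_\tau,\qquad P=(1-T)^m.
\]

\subsection*{Step 2. Invariance modulo $[r]_\tau^2$}
We claim that, for every braid,
\begin{equation}\label{eq:cong}
G_N(\beta)\equiv m^{l-1}G_r(\beta)\pmod{[r]_\tau^2}.
\end{equation}
We use the factorisation $G_N=G_r\cdot G_m(T,1)$ from Lemma \ref{L:frob}.

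Let $l=1$. By the proof of Lemma \ref{L:upper}, the two-variable function $G_m$ is $1$
on the curve $t=1$, and it is the Jones polynomial on the curve $tp=1$. The Jones
polynomial of a knot has derivative zero at $1$. So both partial derivatives of $G_m$
vanish at $(1,1)$, and $G_m(T,1)\equiv1$ modulo $(1-T)^2$.

Let $l\geq2$. At $t=p=1$ the braid acts by its permutation, so $G_m(T,1)\equiv m^{l-1}$
modulo $1-T$. It remains to see that $[r]_\tau$ divides $G_r$. By Galois conjugation
and \eqref{eq:source}, this says that $\Phi_r(L,\lambda)=0$ for $\lambda=0,\dots,r-2$.
We recall the standard argument, for which see \cite{GPT}.

Up to a non-zero factor, $\Phi_r(L,\lambda)$ is the scalar of the $(1,1)$-tangle obtained
by cutting $L$, coloured with the $r$-dimensional highest weight module $U_\lambda$ at
$q=\xi_r$. This module has only scalar endomorphisms, and its quantum dimension is zero.
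For our values of $\lambda$, it has a simple quotient $U'$ of dimension $\lambda+1$,
whose quantum dimension is non-zero. By naturality, the scalar does not change if we
recolour the open component with $U'$. Closing the tangle then multiplies the scalar by
$\dim_qU'$. Cutting the closed link along another component shows that the result is a
multiple of $\dim_qU_\lambda=0$.

This proves \eqref{eq:cong}. At $p=\zeta$, the function $G_r$ is a link invariant. Since
$1-\tau$ is coprime to $[r]_\tau$, we obtain $\fl'_\zeta\subseteq([r]_\tau^2)$.

\subsection*{Step 3. The Hopf link}
We have $\langle0,b|\sigma^{-2}|0,b\rangle=t^{-b}$. So $\fl$ contains
\[
W_N(\sigma_1^{-2}\sigma_2)-fW_N(\sigma_1^{-2})=\sum_{b<N}(p/t)^b(g_b-g_0).
\]
By \eqref{eq:g} and \eqref{eq:frob}, at $p=\zeta$ this element equals
\begin{equation}\label{eq:hopf}
-t^{-1}[r]_{\tau^{-1}}\sum_{j=1}^{m-1}\binom mjT^j(1-T)^{m-j}\sum_{i=j}^{m-1}T^{-i}
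=-t^{-1}\tau^{1-r}(1-\tau)[r]_\tau^2\,H,
\end{equation}
where $H\equiv m$ modulo $1-T$. Hence $\fl'_\zeta$ contains $[r]_\tau^2H$. It also
contains $(1-T)^m$, because $P\varphi_N\in\fl$. As $H$ is coprime to $1-T$, we get
$\fl'_\zeta=([r]_\tau^2)$.

The sum in \eqref{eq:links} vanishes at the primitive $N^{th}$ roots of unity. At a root
of order $r$ as above, it is a non-zero constant times $[r]_\tau^2$. So this sum and
$[N]_p$ generate $\fl'$, which proves Theorem \ref{T:links}. \qed

\begin{proof}[Proof of Theorem \ref{T:values}]
The rings $\mathbb K_N\otimes\C$ and $\mathbb L_N\otimes\C$ are free of rank two over
$\A/\fk$ and $\A/\fl$, and $\Gamma_N=u^{1-l}G_N$. So it is enough to compare the values
of $G_N$.

The class of $G_N$ modulo $P\varphi_N$ is determined by its restrictions to the
components of this polynomial. By the proof of Lemma \ref{L:upper}, these are
$J_1=1,J_2,\dots,J_N$ and the Galois conjugates of $\Phi_N$. This proves (1).

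For (2), the steps above show that
\[
\fl=(1-\tau)\cap(\varphi_N)\cap\bigcap_{r\mid N,\ 1<r<N}\big(\varphi_r,[r]_\tau^2\big).
\]
The first two ideals give $J_N$ and $\Phi_N$. By \eqref{eq:cong}, the ideal indexed by
$r$ gives the value and the first $t$-derivative of $G_r$ at $t=p^{-\lambda}$, for
$0\leq\lambda\leq r-2$ and $p$ a conjugate of $\xi_r^2$. Finally, $\Phi_r$ is $G_r$ times
a nowhere vanishing function of $\lambda$ which depends only on $r$ and $l$.
\end{proof}

\section{Torsion and the variable $y$}\label{S:hyp}

\begin{prop}[Failure in the presence of torsion]\label{P:torsion}
Over $\mathbb F_2[\epsilon]/(\epsilon^{N+1})$, put $p=1$ and $t=1-\epsilon$, and adjoin
$u$ with $u^2=f$. Then $\Gamma_N(\beta)(u,x,-d,d)=\Delta(\hat\beta,t)^{-1}$ for every
braid which closes to a knot, where $\Delta$ is the symmetric Alexander polynomial. If
$N$ is not a power of $2$, then $P\varphi_N\neq0$ in this ring.
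\end{prop}
\begin{proof}
We have $P=\epsilon^N$, and $\varphi_N(1)$ is odd unless $N$ is a power of $2$. This
gives the last assertion.

At $p=1$, formula \eqref{eq:R} is the action on the symmetric algebra of the Burau
module. Let $B$ be the Burau matrix of $\beta$ without its first row and column, and let
$Z=\operatorname{diag}(z_1,\dots,z_{n-1})$. As in \cite{HL}, MacMahon's master theorem
gives
\[
\sum_{\mathbf i}z^{\mathbf i}\langle0,\mathbf i|\beta|0,\mathbf i\rangle=\det(1-ZB)^{-1}.
\]
Since $\hat\beta$ is a knot, $ZB$ is nilpotent at $t=1$. So $\det(1-ZB)=1-\epsilon E$,
where $E$ has degree at most one in each $z_i$ and vanishes at $z=0$. Burau's formula
gives $\det(1-B)=t^\nu\Delta$, with $\nu=(w+n-1)/2$. As $\Delta=1+O(\epsilon^2)$, the
value of $E$ at $z=t=1$ is $\nu$.

We obtain $W_N(\beta)$ from $\sum_k\epsilon^kE^k$ by deleting the monomials divisible by
some $z_i^N$, and then setting $z=1$. Modulo $\epsilon^{N+1}$, only the term $k=N$ is
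affected. For a non-empty set $I$ of indices, let $a_I\in\Z$ be the sum of the
coefficients of those monomials of $E|_{t=1}$ which are divisible by
$\prod_{i\in I}z_i$. By inclusion--exclusion, the deleted part is
\[
\epsilon^N\sum_I(-1)^{|I|-1}a_I^N\equiv\epsilon^N\sum_I(-1)^{|I|-1}a_I=\nu\epsilon^N
\pmod 2 .
\]
Hence $W_N(\beta)=t^{-\nu}\Delta^{-1}-\nu\epsilon^N=f^\nu\Delta^{-1}$.
\end{proof}

\begin{prop}[The relation $y=-d$]\label{P:y}
Let $u,x,y,d$ be non-zero elements of a field, and suppose that
$\Gamma_N(\beta)(u,x,y,d)$ is a link invariant. Then either $y=-d$, or
$x^M=d^M=(-y)^M=1$ for some $M\in\{N-1,N\}$.
\end{prop}
\begin{proof}
Put $z=-y^{-1}$ and $X=\operatorname{diag}\big((z/p)^b\big)$. By Theorem \ref{T:sum}, the
stabilisation matrices are now $A_\pm X$. Consider the braids $\sigma_1^{-2}\in B_2$ and
$\sigma_2\cdots\sigma_{j+1}\in B_{j+2}$, for $j\geq0$. Stabilising them negatively $k$
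times gives
\[
c\,(A_-X)^k\one=c\,\one\qquad\text{for}\quad c=\big((z/t)^b\big)_b
\quad\text{and}\quad c=(z^b)_b\,(A_+X)^j .
\]
By Remark \ref{R:rec}, we may take $k=-1$ and $j\in\{0,-1\}$. Using $A_-\one=\one$ and
\eqref{eq:left}, we obtain
\[
[N]_{p/t}=[N]_{z/t},\qquad[N]_p=[N]_z,\qquad[N]_{1/z}=[N]_{1/p}.
\]
The last two equations give $z^M=p^M$, with $M=N$ if $[N]_p=0$ and $M=N-1$ otherwise.

If $a\neq b$, $a^M=b^M$ and $[N]_a=[N]_b$, then the identity $(b-a)[N]_a=b^N-a^N$ shows
that $[M]_a=0$, so $a^M=1$. When $z\neq p$, we apply this to the pairs $(z,p)$ and
$(z/t,p/t)$.
\end{proof}

\section{Examples: colours $2$ and $4$}\label{S:ex}

\subsection{Colour $2$}
The universal relations are $u^2=1+p-tp$, together with
\[
(1+p)(1-tp)=0\ \text{ for links},\qquad(1+p)(1-t)(1-tp)=0\ \text{ for knots}.
\]
In the ring for links, $u^2=tp^2=(d^2x)^{-1}$. So the normalisation used in \cite{A3} is
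forced by invariance.

\subsection{Colour $4$}
Here $\tau=tp^3$, and the last two relations in \eqref{eq:links} are
\[
(1-\tau)(1+p^2)(1+p)=0,\qquad(1-\tau)(1+p^2)(1+\tau)^2=0.
\]
Besides the coloured Jones and coloured Alexander curves, they define the double point
$p=-1$, $(1-t)^2=0$. At $p=-1$, the negative Hopf link gives
\[
W_4(\sigma_1^{-2})=1-t^{-1}+t^{-2}-t^{-3},\qquad
W_4(\sigma_1^{-2}\sigma_2)-fW_4(\sigma_1^{-2})=2t^{-2}(1+t)(1-t)^2,
\]
where the second formula is \eqref{eq:hopf}. On the double point, the second expression
vanishes and $G_4(\sigma_1^{-2})=-2(1-t)$ is a non-zero nilpotent. More generally, by
\eqref{eq:cong}, a two-component link $L$ has $G_4=2\operatorname{lk}(L)(1-t)$ there.

\end{document}
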